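\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{vol}}
\newcommand{\covol}{\mathrm{covol}}
\newcommand{\df}{\,\stackrel{\mathrm{def}}{=}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\title[Explicit lattice coverings]{Bounds on the density of explicit lattice coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\eps>0$ we give a deterministic polynomial-time algorithm which outputs a lattice covering of $\R^n$ by Euclidean balls, of density at most $\exp(n^{1/3+\eps})$. At density $\exp(n^{1/2+\eps})$ we can ensure in addition that every point is covered at least $1-\frac1n$ times as often as the average point. Both results hold for all $\ell_q$ balls with $q$ rational. We also construct binary linear covering codes whose dimension is within $n^{1/3+\eps}$ of the sphere-covering bound. The proofs glue lattices of logarithmic dimension along a tree of Reed--Solomon codes, and absorb the little randomness that is needed into the lattice itself.
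\end{abstract}

\maketitle

\section{Introduction}
Given a convex body $\KK\subset\R^n$, a lattice $L\subset\R^n$ and $x\in\R^n$, write
\[
N(L,\KK,x)\df|L\cap(\KK+x)|.
\]
The mean of this function of $x$ is the \emph{density} $\Vol(\KK)/\covol(L)$, and $(L,\KK)$ is a \emph{covering} if the function never vanishes. Ordentlich, Regev and Weiss \cite{ORW23} call a covering \emph{smooth} if the function is uniformly close to its mean. We will use the lower half of their condition.

\begin{dfn}
The \emph{lower smoothness} of $L$ with respect to $\KK$ is
\[
\eta^-(\KK,L)\df\sup_{x\in\R^n}\left(1-\frac{N(L,\KK,x)}{\Vol(\KK)/\covol(L)}\right).
\]
\end{dfn}

Thus $(L,\KK)$ is a covering exactly when $\eta^-(\KK,L)<1$.

Much is now known about the existence of thin lattice coverings. Every convex body has one of density $O(n^2)$ \cite{ORW22}. This was lowered to $n(\log n)^{1+o(1)}$ by Li and Liu \cite{LL}, and the bound $O(n\log n)$ has been announced in \cite{OAI}. Smooth lattice coverings exist at density $O(n^3)$ \cite{ORW23}, and even $O(n^2)$ \cite{Lund}. For the Euclidean ball the density is always $\Omega(n)$ \cite{CFR}.

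All of these upper bounds are probabilistic, and none gives an efficient way to check that a sampled lattice covers. The lattices that one can write down are far worse. The classical family $A_n^*$ covers by balls with density $(\pi e/6+o(1))^{n/2}$ \cite{CS}. The algorithms of Micciancio \cite{Mic} and Dadush \cite{Dad} take exponential time and guarantee exponential density. The best polynomial-time method we know of is to take a direct sum of low-dimensional lattices found by exhaustive search, and this saves only a power of $\log n$ in the exponent. Our main result saves a power of $n$. Let $\BB_q^n$ be the closed unit ball of the $\ell_q$ norm on $\R^n$.

\begin{thm}\label{thm:main}
Let $q\ge1$ be rational and let $\eps>0$. There is a deterministic algorithm which, given a sufficiently large $n$, runs in time polynomial in $n$ and outputs a basis of a lattice $L\subset\Z^n$ and a radius $r$, such that
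\[
L+r\BB_q^n=\R^n\qquad\text{and}\qquad\frac{\Vol(r\BB_q^n)}{\covol(L)}\le\exp\left(n^{1/3+\eps}\right).
\]
\end{thm}

In other words, the covering radius of $L$ exceeds the volume lower bound by a factor $1+O(n^{-2/3+\eps})$. The lattice is obtained by construction A from a code whose modulus is a product of two primes, and is at most $4n^7$. The degree of the polynomial bounding the running time depends on $q$ and $\eps$, and is very large. With other parameters the same construction gives a lower bound on the multiplicity.

\begin{thm}\label{thm:smooth}
Let $q\ge1$ be rational and let $\eps>0$. There is a deterministic algorithm which, given a sufficiently large $n$, runs in time polynomial in $n$ and outputs a basis of a lattice $L\subset\Z^n$ and a radius $r$, such that
\[
\eta^-(r\BB_q^n,L)\le\frac1n\qquad\text{and}\qquad\frac{\Vol(r\BB_q^n)}{\covol(L)}\le\exp\left(n^{1/2+\eps}\right).
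\]
\end{thm}

It follows that a uniform point of $r\BB_q^n$, reduced modulo $L$, is within total variation distance $1/n$ of the uniform distribution on $\R^n/L$.

These theorems fall short of a full derandomization of \cite{ORW22,ORW23}. We do not reach polynomial density, we do not bound the multiplicity from above, and we do not treat arbitrary convex bodies. Nor do we say anything about the gap between $n$ and $n\log n$ for the ball.

\subsection{Covering codes}
The corresponding problem in the Hamming cube has been studied in its own right. Let $0<\rho<\frac12$, and let $h_2$ be the binary entropy function. By the sphere-covering bound, a linear code in $\F_2^n$ of covering radius at most $\rho n$ has dimension at least $(1-h_2(\rho))n$. To come within $\xi$ of the optimal tradeoff between rate and relative radius, the folklore explicit construction needs block length $\exp(O(\xi^{-2}))$. Potukuchi and Zhang \cite{PZ} reduced this to $\exp(O(\xi^{-1}\log\xi^{-1}))$. We show that a length polynomial in $1/\xi$ suffices.

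\begin{thm}\label{thm:codes}
Let $\rho\in(0,\frac12)$ be rational and let $\eps>0$. There is a deterministic algorithm which, given a sufficiently large $n$, runs in time polynomial in $n$ and outputs a basis of a linear code in $\F_2^n$ with covering radius at most $\rho n$ and dimension at most $(1-h_2(\rho))n+n^{1/3+\eps}$.
\end{thm}

Covering is a requirement on every point of the space. For the distance from a \emph{random} point to the code, efficient constructions are provided by polar codes \cite{KU}.

\subsection{Sources of the method}
Combining a small inner code, found by search, with Reed--Solomon codes is Forney's concatenation \cite{For}. Merging lists along a tree is the idea of Wagner's algorithm \cite{Wag}, and using one seed for a whole level of a tree comes from Nisan's generator \cite{Nis}. Our notion of regularity is modeled on the linear forms condition of Green and Tao \cite{GT}. Our use of H\"older's inequality is a simple case of Finner's inequality \cite{Fin}. The inner lattices are found by the method of conditional expectations \cite{ES}. As in \cite{ORW22,ORW23}, we discretize the body and pass to lattices defined by subspaces over a finite field.

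\section{Techniques and Notation}
We begin with an overview. Split the $n$ coordinates into $u$ blocks of length $\ell$. In each block we will construct a lattice of polynomial density and a finite group of shifts, with the following property: for \emph{every} point $x$, almost all shifts move $x$ to a covered point. By the union bound, a single shift then works in all blocks at once. So adjoining the diagonal copy of the group of shifts to the direct sum of the $u$ lattices gives a covering.

Two losses occur. A product of $u$ balls fills only a fraction $n^{-O(u)}$ of a ball in $\R^n$, and adjoining the shifts multiplies the density by their number. The main work is to make that number about $\exp(\sqrt\ell)$. Here $\sqrt\ell$ is the size of the fluctuations in the way a typical point of the ball distributes its norm between two halves of the block. Taking $\ell\approx n^{2/3}$ balances the two losses.

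The lattice in a block is built along a tree of bounded depth, and one shift serves all nodes of a level. This destroys the independence between siblings. We therefore alternate between a probabilistic property and a deterministic one, defined below. The probabilistic property at a node implies the deterministic one with high probability (Lemma \ref{lem:reg}). The deterministic property at all children of a node implies the probabilistic one at the node, with respect to the new shift alone (Lemma \ref{lem:merge}).

Let $G$ be a finite abelian group, let $\Sigma$ be a finite set of integers, and let $\lambda:\Sigma\to(0,\infty)$ be a function, called the \emph{intensity}. A \emph{marked set} is a finite set in which each element has a \emph{label} in $G$ and a \emph{cost} in $\Sigma$. We write $1\pm\delta$ for a number in $[1-\delta,1+\delta]$.

\begin{dfn}
A random marked set is \emph{$(k,\delta)$-Poisson} if for all $1\le h\le k$, all $g\in G^h$ and all $E\in\Sigma^h$, the expected number of ordered $h$-tuples of distinct elements with labels $g_1,\dots,g_h$ and costs $E_1,\dots,E_h$ is $(1\pm\delta)\prod_a\lambda(E_a)$.
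\end{dfn}

For a marked set and $E\in\Sigma$, let $f_E(g)=1/\lambda(E)$ if exactly one element has label $g$ and that element has cost $E$. Otherwise let $f_E(g)=0$. For $E\in\Sigma^h$ and $g\in G^h$ put
\[
X_E(g)\df\frac1{|G|}\sum_{s\in G}\prod_{a=1}^hf_{E_a}(s+g_a),
\qquad
Y_E(g)\df\begin{cases}X_E(g)&\text{if $g_1,\dots,g_h$ are distinct,}\\1&\text{otherwise.}\end{cases}
\]

\begin{dfn}
A marked set is \emph{$(k,P,\gamma)$-regular} if $\|Y_E-1\|_P\le\gamma$ for all $1\le h\le k$ and $E\in\Sigma^h$. The norm is taken with respect to the uniform probability measure on $G^h$.
\end{dfn}

Next we discretize the norm. Fix $q$, let $n$ be large, and put $\sigma=n^3$ and $\beta=\sigma^q$. For $\ell\le n$ and $z\in\Z^\ell$ define the \emph{cost} of $z$, and a product probability measure, by
\[
c(z)\df\sum_i\lceil|z_i|^q\rceil,\qquad\mu(z)\df Z^{-\ell}e^{-c(z)/\beta},\qquad Z\df\sum_{z\in\Z}e^{-c(z)/\beta}.
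\]
Comparing the sum with an integral gives, uniformly for $\frac12\le\tau\le\frac32$,
\begin{equation}\label{eq:Z}
\sum_{z\in\Z}e^{-\tau c(z)/\beta}=(1+O(\sigma^{-1}))\cdot2\Gamma(1+\tfrac1q)\,\sigma\,\tau^{-1/q}.
\end{equation}
Hence $\EE_\mu\exp(\tau(c/\beta-\ell/q))\le2e^{\ell\tau^2}$ for $|\tau|\le\frac12$. For an integer $4\le W\le\ell$, the \emph{$W$-window} is the set of integers $E$ with $|E/\beta-\ell/q|\le W/2$. It has at most $n^\omega$ elements, where $\omega=\lceil3q\rceil+2$. Markov's inequality with $\tau=\pm W/4\ell$ gives
\begin{equation}\label{eq:tail}
\mu\{z\in\Z^\ell: c(z)\text{ is outside the $W$-window}\}\le4e^{-W^2/16\ell}.
\end{equation}
Let $V_\ell$ be a power of $2$ within a factor $2$ of $e^{\ell/q}Z^\ell$. Then
\begin{equation}\label{eq:flat}
2^{-W}V_\ell^{-1}\le\mu(z)\le2^WV_\ell^{-1}\qquad\text{if $c(z)$ is in the $W$-window,}
\end{equation}
and the lower bound also holds for all smaller costs. Finally, we have
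\begin{equation}\label{eq:vol}
\Vol(r\BB_q^n)\le2e^{r^q/\beta}Z^n\ \text{ for all }r>0,\qquad
e^{n/q}Z^n=O(\sqrt n)\,\Vol(r_0\BB_q^n),
\end{equation}
where $r_0=\sigma(n/q)^{1/q}$. The first bound follows from \eqref{eq:Z} on integrating $e^{-\|x\|_q^q/\beta}$ over the ball. The second follows from \eqref{eq:Z}, Stirling's formula and the identity $\Vol(\BB_q^n)=(2\Gamma(1+\frac1q))^n/\Gamma(1+\frac nq)$.

\section{Proofs of Main Results}
\subsection{From independence to regularity, and back}

\begin{lem}\label{lem:reg}
Let $P$ be a positive even integer, $M\ge1$ and $0<\delta\le\frac1{10}$. Assume that
\[
\min_E\lambda(E)\ge\frac1M,\qquad kP\sum_E\lambda(E)\le\delta,\qquad P^2k^2M^k\le\delta|G|.
\]
Then a $(kP+1,\delta)$-Poisson marked set fails to be $(k,P,\gamma)$-regular with probability at most $6k|\Sigma|^k(2/\gamma)^P\delta$.
\end{lem}

\begin{proof}
Let $\nu_E(g)$ be the number of elements with label $g$ and cost $E$, and let $\nu=\sum_E\nu_E$. Take $h\le kP$, distinct $g_1,\dots,g_h\in G$ and $E\in\Sigma^h$, and put $\Pi=\prod_a\nu_{E_a}(g_a)$. Then
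\[
\Pi-\Pi\sum_a(\nu(g_a)-1)\ \le\ \prod_a\lambda(E_a)f_{E_a}(g_a)\ \le\ \Pi.
\]
The product $\Pi\cdot(\nu(g_a)-1)$ counts $(h+1)$-tuples of distinct elements, the last of which has label $g_a$ and any cost. The Poisson property and the second assumption therefore give
\begin{equation}\label{eq:indep}
\EE\prod_af_{E_a}(g_a)=1\pm3\delta.
\end{equation}

Now let $h\le k$, keep the $g_a$ distinct, and let $m\le P$. The power $X_E(g)^m$ is the average of $\prod_{i\le m}\prod_af_{E_a}(s_i+g_a)$ over independent uniform $s_1,\dots,s_m\in G$. Call $i$ \emph{repeated} if $s_i+\{g_1,\dots,g_h\}$ meets an earlier one of these translates. Given $s_1,\dots,s_{i-1}$, this has probability at most $Pk^2/|G|$. Bound the factors belonging to a repeated $i$ by $M^k$, and apply \eqref{eq:indep} to the rest. This gives
\[
(1-3\delta)\left(1-\frac{P^2k^2}{|G|}\right)\le\EE X_E(g)^m\le(1+3\delta)\left(1+\frac{Pk^2M^k}{|G|}\right)^P.
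\]
So $\EE X_E(g)^m=1\pm6\delta$, and the binomial theorem gives $\EE(X_E(g)-1)^P\le6\cdot2^P\delta$. Averaging over $g$, we get $\EE\|Y_E-1\|_P^P\le6\cdot2^P\delta$. We finish with Markov's inequality and a union bound over $h$ and $E$.
\end{proof}

For $\kappa\le t\le Q$, a Reed--Solomon code of dimension $\kappa$ in $\F_Q^t$ consists of the evaluations, at $t$ fixed distinct points, of the polynomials of degree less than $\kappa$. Any $\kappa$ coordinates of a uniform codeword are independent and uniform, and distinct codewords agree in fewer than $\kappa$ places.

\begin{lem}\label{lem:merge}
Let $C\subset C^+\subset\F_Q^t$ be Reed--Solomon codes with $\dim C=\kappa$ and $\dim C^+\le2\kappa$, and let $K\ge t/\kappa$ be an integer. Let $\HH_1,\dots,\HH_t$ be fixed $(k,2K,\gamma)$-regular marked sets, with labels in $\F_Q$ and intensities $\lambda_i\ge1/M$, where $M\ge1$. Assume that
\[
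t\gamma\le\tfrac14,\qquad Q\ge2k^2tM^{2k^3}\gamma^{-2}.
\]
For $s$ uniform in $\F_Q^t$, let $\HH$ be the set of $w\in C^+$ such that, for each $i$, exactly one element of $\HH_i$ has label $s_i+w_i$. Give $w$ the label $w+C\in C^+/C$, and let its cost be the sum of the costs of these $t$ elements. Then $\HH$ is $(k,4t\gamma)$-Poisson, with intensity
\[
\lambda(E)=|C|\sum_{E_1+\dots+E_t=E}\ \prod_i\lambda_i(E_i).
\]
\end{lem}

\begin{proof}
Fix $h\le k$ cosets of $C$ in $C^+$, not necessarily distinct. It suffices to treat $h$-tuples of words for which the cost $E_{a,i}$ contributed to the $a$-th word by $\HH_i$ is prescribed for all $a$ and $i$, since we can then sum over these costs. Let $X_i$ and $Y_i$ be the functions $X_E$ and $Y_E$ of $\HH_i$, for $E=(E_{1,i},\dots,E_{h,i})$.

Choose $w_1,\dots,w_h$ independently and uniformly from the given cosets. Let $\mathcal{D}$ be the event that they are distinct, and put $g^i=(w_{1,i},\dots,w_{h,i})\in\F_Q^h$. Since the $s_i$ are independent, the expected number of tuples, divided by $|C|^h\prod_{a,i}\lambda_i(E_{a,i})$, equals
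\[
\Theta\df\EE\Big[1_{\mathcal D}\prod_iX_i(g^i)\Big].
\]
We must show that $\Theta=1\pm4t\gamma$. Each $g^i$ is uniform, and any $\kappa$ of them are independent. Let $\nu$ be the number of $i$ for which $g^i$ has two equal entries. Then $\Pr(\nu>0)\le k^2t/Q\le\gamma$.

If $\nu=0$, then $\mathcal D$ holds and $\prod X_i(g^i)=\prod Y_i(g^i)\ge1-\sum|Y_i(g^i)-1|$. Hence $\Theta\ge1-\gamma-t\gamma$.

For the upper bound, split $\{1,\dots,t\}$ into $K$ sets of size at most $\kappa$. By H\"older's inequality between the sets and independence within each set,
\begin{equation}\label{eq:holder}
\EE\prod_iY_i(g^i)^2\le\prod_i\|Y_i\|_{2K}^2\le(1+\gamma)^{2t}.
\end{equation}
Let $\nu^*$ be the largest number of places in which two of the words agree, and let $m=\lceil\nu^*/2\rceil$. Then $2k\nu\le k^3\nu^*\le2k^3m$, and on $\mathcal D$ we have $m\le\kappa$. For $1\le i\le\kappa$ we have $\Pr(\nu^*\ge i)\le k^2(t/Q)^i$. Therefore
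\begin{equation}\label{eq:coinc}
\EE\big[1_{\mathcal D}1_{\nu>0}M^{2k\nu}\big]\le k^2\sum_{i\ge1}\big(tM^{2k^3}/Q\big)^i\le\gamma^2.
\end{equation}
Since $X_i\le M^k$, we have $\prod X_i(g^i)\le M^{k\nu}\prod Y_i(g^i)$. Separate the cases $\nu=0$ and $\nu>0$, and apply the Cauchy--Schwarz inequality with \eqref{eq:holder} and \eqref{eq:coinc}. This gives $\Theta\le(1+\gamma)^{t}(1+\gamma)\le1+4t\gamma$.
\end{proof}

\subsection{The construction}\label{sec:constr}
Fix an integer $D\ge1/\eps$. Put $k_D=2$, $K_D=20$, $\alpha_D=6$, and for $j=D,\dots,1$ define
\[
K_{j-1}=20k_j^3,\qquad k_{j-1}=2K_{j-1}k_j+1,\qquad\alpha_{j-1}=\omega k_j+2K_{j-1}(\alpha_j+2)+5.
\]
Put $\delta_j=n^{-\alpha_j}$. Two more constants will be used: a rational $\theta>0$, sufficiently small in terms of $q$ and $D$, and then $b_0$, sufficiently large in terms of $q$, $D$ and $\theta$. We always assume that $n$ is large in terms of all of these.

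Let $t$ and $u$ be positive integers such that
\begin{equation}\label{eq:tu}
t\ge n^{1/(2D)},\qquad b_0\log n\le b\le2b_0\log n,\quad\text{where }b\df\lfloor n/(ut^D)\rfloor.
\end{equation}
Take $u$ complete $t$-ary trees of depth $D$, with leaves at level $0$ and roots at level $D$. There are fewer than $n$ nodes. Distribute the $n$ coordinates among the leaves, giving $b$ or $b+1$ to each. A node $v$ owns the coordinates of the leaves below it. Their number $\ell_v$ lies between $bt^j$ and $2bt^j$ if $v$ is at level $j$. We write $x|_v$ for the restriction of a vector to these coordinates, and $V_v$ for $V_{\ell_v}$. Put
\[
W_j=\lceil\theta bt^{j/2}\rceil,\qquad\Omega_j=2^{W_j}.
\]
We take $b_0$ so large that
\begin{equation}\label{eq:b0}
\Omega_0\ge n^{\alpha_0},\qquad4e^{-\theta^2b/32}\le n^{-6}.
\end{equation}

\medskip\noindent\emph{Typical vectors.}
Define sets $T_v\subset\Z^{\ell_v}$ from the leaves upward. Let $T_v'=\Z^{\ell_v}$ if $v$ is a leaf, and otherwise let $T_v'$ be the product of the sets $T_{v'}$ over the children $v'$ of $v$. For $v$ at level $j$ put
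\begin{align*}
m_v(E)&=|\{z\in T_v':c(z)=E\}|,\\
\Sigma_v&=\{E\text{ in the $W_j$-window}: m_v(E)\ge V_v\Omega_j^{-2}\},\\
T_v&=\{z\in T_v':c(z)\in\Sigma_v\}.
\end{align*}
By \eqref{eq:tail}, \eqref{eq:flat} and \eqref{eq:b0}, we have $\mu(T_v'\setminus T_v)\le n^{-6}+n^\omega/\Omega_j\le n^{-5}$. Summing over $v$ and the nodes below it gives
\begin{equation}\label{eq:typical}
\mu(T_v)\ge1-n^{-4}.
\end{equation}

\medskip\noindent\emph{Lattices.}
Choose primes $p'\in[\sigma,2\sigma]$ and $p\in[n^4,2n^4]$. Let $Q_0$ be the least power of $p$ which is at least $\Omega_0^{K_0}$. For $j\ge1$, let $Q_j$ be the least power of $Q_{j-1}$ which is at least $\Omega_j^{K_j}$. Since $p\le\Omega_0$ and $W_j/W_{j-1}=(1+o(1))\sqrt t$, we have
\[
\Omega_j^{K_j}\le Q_j\le\Omega_j^{2K_j},\qquad Q_{j-1}\le\Omega_j.
\]
Let $G_j=\F_{Q_j}$. To each node $v$ at level $j$ we attach lattices $pp'\Z^{\ell_v}\subset L_v\subset L_v^+\subset\Z^{\ell_v}$ and a group isomorphism $L_v^+/L_v\to G_j$. The image of $y\in L_v^+$ in $G_j$ is its label. We require that
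\begin{equation}\label{eq:index}
V_v\Omega_j^3\le I_v\le V_v\Omega_j^4,\qquad\text{where }I_v\df\covol(L_v).
\end{equation}
The intensity at $v$ is $\lambda_v(E)=m_v(E)/I_v$, for $E\in\Sigma_v$. By \eqref{eq:flat} we have $|T_v|\le V_v\Omega_j$, so
\begin{equation}\label{eq:lambda}
\min_E\lambda_v(E)\ge\Omega_j^{-6},\qquad\sum_E\lambda_v(E)\le\Omega_j^{-2}.
\end{equation}
The lattices at the leaves come from the following statement, which is proved in \S\ref{sec:leaves}.

\begin{prop}\label{prop:leaf}
For a leaf $v$ one can compute, deterministically and in time polynomial in $n$, lattices $L_v\subset L_v^+$ and labels as above, with the following property. For $x$ uniform in $\Z^{\ell_v}/L_v$, the set $L_v^+\cap(x+T_v)$, in which $y$ has cost $c(y-x)$, is $(k_0,\delta_0)$-Poisson with intensity $\lambda_v$.
\end{prop}

Let $v$ be at level $j\ge1$, with children $v_1,\dots,v_t$, and abbreviate $\Omega_{j-1},Q_{j-1},K_{j-1}$ to $\Omega,Q,K$. By \eqref{eq:index}, the ratio $\prod_iI_{v_i}/V_v$ lies between $2^{-t-1}\Omega^{3t}$ and $2^{t+1}\Omega^{4t}$. As $Q\le\Omega_j$, there is an integer $\kappa$ with
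\[
V_v\Omega_j^3\le Q^{-\kappa}\prod_iI_{v_i}\le V_v\Omega_j^4.
\]
Since $\Omega_j=\Omega^{O(\sqrt t)}$, we have $\Omega^{2t}\le Q^\kappa\le\Omega^{5t}$, and hence $t/K\le\kappa\le5t/K$. Also $\log_QQ_j=O(\sqrt t)$, which is at most $\kappa$. So there are Reed--Solomon codes $C_v\subset C_v^+\subset\F_Q^t$ with $\dim C_v=\kappa$, $\dim C_v^+\le2\kappa$ and $|C_v^+/C_v|=Q_j$.

Let $L_v$ (respectively $L_v^+$) consist of the vectors in $\bigoplus_iL_{v_i}^+$ whose $t$ labels form a word of $C_v$ (respectively $C_v^+$). Then
\begin{equation}\label{eq:indexrec}
L_v\supset\bigoplus_iL_{v_i},\qquad I_v=|C_v|^{-1}\prod_iI_{v_i},
\end{equation}
so \eqref{eq:index} holds. We identify $L_v^+/L_v\cong C_v^+/C_v$ with $G_j$ by any $\F_p$-linear isomorphism.

All of this takes polynomial time. The numbers $m_v(E)$ are obtained by convolving sequences of polynomial length. The fields $\F_{Q_j}$ can be constructed deterministically in time polynomial in $p$ and $\log Q_j$ \cite{Sho}. The operations on lattices are linear algebra modulo $p$ and modulo $p'$.

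\subsection{From random shifts to a covering}
Choose independently and uniformly
\[
s_0\in(\Z/pp'\Z)^{b+1},\qquad s_j\in G_{j-1}^t\quad(1\le j\le D).
\]
We turn these into vectors $\tilde s_j\in\Z^n$. On each leaf $v$, the vector $\tilde s_0$ is a lift of the first $\ell_v$ coordinates of $s_0$. For $j\ge1$, if $v'$ is the $i$-th child of a node at level $j$, then $\tilde s_j|_{v'}$ is a vector of $L_{v'}^+$ whose label is the $i$-th coordinate of $s_j$.

Fix $x\in\Z^n$, and put $x_j=x-\tilde s_0-\dots-\tilde s_j$. For each node $v$ at level $j$ we define a marked set
\[
\HH_v\subset L_v^+\cap(x_j|_v+T_v),
\]
which depends only on $s_0,\dots,s_j$, and in which $y$ has cost $c(y-x_j|_v)$. For a leaf we take the whole intersection.

For $j\ge1$, apply the construction of Lemma \ref{lem:merge} to the sets $\HH_{v_i}$ of the children, the codes $C_v\subset C_v^+$ and the shift $s_j$, and keep the words whose cost lies in $\Sigma_v$. Such a word $w$ comes with points $y_i\in\HH_{v_i}$, and we identify it with the point $y=(y_1,\dots,y_t)-\tilde s_j|_v$. The $t$ labels of $y$ form the word $w$. So distinct words give distinct points, and $y$ lies in $L_v^+$ and has label $w+C_v$. Moreover $y-x_j|_v=(y_1,\dots,y_t)-x_{j-1}|_v$ lies in $T_v$ and has the same cost as $w$.

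Here is our main technical statement.

\begin{thm}\label{thm:tech}
Let $x\in\Z^n$. With probability at least $1-Dn^{-3}$, the shifts $s_0,\dots,s_{D-1}$ are such that for every root $v$ the set $\HH_v$, as a function of $s_D$, is $(2,n^{-6})$-Poisson with intensity $\lambda_v$.
\end{thm}

\begin{proof}[Proof (assuming Proposition \ref{prop:leaf})]
Say that level $j$ is \emph{good} if, given $s_0,\dots,s_{j-1}$, each $\HH_v$ at that level is $(k_j,\delta_j)$-Poisson as a function of $s_j$. Level $0$ is good by Proposition \ref{prop:leaf}.

Suppose that level $j-1$ is good, and put
\[
k=k_j,\qquad P=2K_{j-1},\qquad M=\Omega_{j-1}^6,\qquad\gamma=n^{-\alpha_j-2},\qquad\delta=\delta_{j-1}.
\]
The numerical assumptions of Lemmas \ref{lem:reg} and \ref{lem:merge} hold, by \eqref{eq:b0}, \eqref{eq:lambda} and the bound $Q_{j-1}\ge\Omega_{j-1}^{20k^3}=M^{2k^3}\Omega_{j-1}^{8k^3}$. We have $k_{j-1}=kP+1$. By Lemma \ref{lem:reg} and the choice of $\alpha_{j-1}$, each set at level $j-1$ is $(k,P,\gamma)$-regular with probability at least $1-n^{-4}$ over $s_{j-1}$. So with probability at least $1-n^{-3}$ all of them are.

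When this happens, Lemma \ref{lem:merge} shows that each set at level $j$ is $(k_j,4t\gamma)$-Poisson. Its intensity is $\lambda_v$ by \eqref{eq:indexrec}. Since $4t\gamma\le\delta_j$, level $j$ is good. The theorem follows by induction.
\end{proof}

It remains to put the shifts into the lattice. Given a subgroup $U_v\subset G_D$ for each root $v$, let
\[
L_0\df\bigoplus_{v\text{ a root}}\{y\in L_v^+:\text{the label of $y$ is in }U_v\},\qquad\covol(L_0)=\prod_v\frac{I_v}{|U_v|}.
\]
By \eqref{eq:indexrec}, $L_0$ contains $pp'\Z^n$ and the lattices $L_{v}$ of all nodes. So the class of $\tilde s_0+\dots+\tilde s_D$ in $\Z^n/L_0$ does not depend on the choice of lifts, and is a homomorphic function of $(s_0,\dots,s_D)$. Define the lattice $L$ by letting $L/L_0$ be the image of this homomorphism. A basis of $L$ can be computed in polynomial time. We have
\begin{equation}\label{eq:uniform}
x-x_D\text{ is uniformly distributed in }L/L_0,
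\end{equation}
and
\begin{equation}\label{eq:seeds}
\log[L:L_0]\le(b+1)\log(pp')+t\sum_{j<D}\log Q_j=O\big(t^{(D+1)/2}\log n\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (assuming Proposition \ref{prop:leaf})]
Take
\[
t=\lfloor n^{2/(3D)}\rfloor,\qquad u=\lfloor2n/(3b_0t^D\log n)\rfloor,
\]
so that \eqref{eq:tu} holds. By \eqref{eq:typical}, for each root $v$ we can find $E_v\in\Sigma_v$ with
\begin{equation}\label{eq:heavy}
m_v(E_v)\,e^{-E_v/\beta}Z^{-\ell_v}\ge n^{-\omega-1}.
\end{equation}
By \eqref{eq:lambda}, and since $|G_D|\ge\Omega_D^{20}$, there is a subgroup $U_v$ for which $\Lambda_v\df|U_v|\lambda_v(E_v)$ lies in $[n^6,pn^6]$. Define $L_0$ and $L$ with these subgroups, and put $R=\sum_vE_v$.

Fix $x\in\Z^n$, and fix $s_0,\dots,s_{D-1}$ as in Theorem \ref{thm:tech}. Let $N_v$ be the number of points of $\HH_v$ with label in $U_v$ and cost $E_v$. With $\delta=n^{-6}$, we have $\EE N_v\ge(1-\delta)\Lambda_v$ and $\EE N_v^2\le(1+\delta)(\Lambda_v+\Lambda_v^2)$. Hence
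\[
\Pr(N_v=0)\le1-\frac{(\EE N_v)^2}{\EE N_v^2}\le4n^{-6}.
\]
So for some $s_D$ all the $N_v$ are positive, and there is $y\in L_0$ with $c(y-x_D)=R$. By \eqref{eq:uniform}, the point $y+x-x_D$ lies in $L$, and it is within distance $R^{1/q}$ of $x$. Every point of $\R^n$ is within distance $n^{1/q}$ of $\Z^n$. Thus $L+r\BB_q^n=\R^n$ for $r=R^{1/q}+n^{1/q}$.

Each $E_v$ lies in its window, so $R\ge\beta n/(2q)$ and $(r/R^{1/q})^n=(1+O(\sigma^{-1}))^n\le2$. By \eqref{eq:vol} and \eqref{eq:heavy},
\[
\Vol(r\BB_q^n)\le4e^{R/\beta}Z^n\le4n^{(\omega+1)u}\prod_vm_v(E_v).
\]
On the other hand, $\covol(L_0)=\prod_v\big(m_v(E_v)/\Lambda_v\big)$. With \eqref{eq:seeds} we obtain
\[
\log\frac{\Vol(r\BB_q^n)}{\covol(L)}\le O\big(u\log n+t^{(D+1)/2}\log n\big)=O\big(n^{\frac13+\frac1{3D}}\log n\big).
\]
For large $n$ this is at most $n^{1/3+\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth} (assuming Proposition \ref{prop:leaf})]
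Take $u=1$ and $t=\lfloor(2n/(3b_0\log n))^{1/D}\rfloor$, so that \eqref{eq:tu} holds. Let $v$ be the root and let $U_v=\{0\}$, so that $L_0=L_v$. Put $\KK=r_0\BB_q^n$. By \eqref{eq:vol} and \eqref{eq:index} we have $\Vol(\KK)\le I_v$. By \eqref{eq:seeds}, the density of $(L,\KK)$ is therefore at most $[L:L_0]\le\exp(n^{1/2+\eps})$.

Put $d=n^{1/q}$, so that $d/r_0=O(n^{-3})$, and let $\ZZ=\{z\in\Z^n:c(z)\le(r_0-d)^q\}$. Since $c(z)\le\|z\|_q^q+d^q$, the set $\ZZ$ contains all integer points of norm at most $r_0-2d$. The unit cubes centered at these points cover $(r_0-3d)\BB_q^n$, so $|\ZZ|\ge(1-O(n^{-2}))\Vol(\KK)$. Each $z\in\ZZ$ has $\mu(z)\ge e^{-n/q}Z^{-n}$. Hence \eqref{eq:typical} and \eqref{eq:vol} give $|\ZZ\setminus T_v|=O(n^{-3})\Vol(\KK)$, and
\[
\sum_{E\in\Sigma_v,\ E\le(r_0-d)^q}\lambda_v(E)=\frac{|\ZZ\cap T_v|}{I_v}\ge(1-O(n^{-2}))\frac{\Vol(\KK)}{I_v}.
\]

Let $x'\in\R^n$, and choose $x\in\Z^n$ within distance $d$ of it. Every point of $\HH_v$ with label $0$ and cost at most $(r_0-d)^q$ lies in $L_0\cap(\KK+x'+x_D-x)$. By \eqref{eq:uniform} and Theorem \ref{thm:tech},
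\[
N(L,\KK,x')=[L:L_0]\cdot\EE\,N(L_0,\KK,x'+x_D-x)\ge(1-O(n^{-2}))\frac{\Vol(\KK)}{\covol(L)}.
\]
Thus $\eta^-(\KK,L)\le1/n$ for large $n$.
\end{proof}

\subsection{Lattices of logarithmic dimension}\label{sec:leaves}
We now prove Proposition \ref{prop:leaf}. Fix a leaf, and drop the subscripts from $\ell_v,V_v,\Sigma_v,I_v$ and from $k_0,W_0,\Omega_0,Q_0$. In this subsection the constants implied by $O(1)$, and the positive constants $c_1,c_2$, depend on $q$ and $D$ but not on $\theta$ or $b_0$. Note that $\Omega\le2^{2\theta\ell}$, and that $n^\omega$, $p$, $p'$ and $\delta_0^{-1}$ are all at most $\Omega$. Put
\[
\ZZ=\{z\in\Z^\ell:c(z)\le\beta(\ell/q+W/2)\},\qquad S_E=\{z\in\Z^\ell:c(z)=E\}\quad(E\in\Sigma).
\]
Then $S_E\subset\ZZ$, $|S_E|\ge V\Omega^{-2}$ and $|\ZZ|\le V\Omega$. Points of $\ZZ$ have cost at most $2\beta\ell$, so their coordinates are at most $2\sigma\ell<p/4$ in absolute value. Also,
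\begin{equation}\label{eq:class}
\text{each residue class modulo $p'$ contains at most $23^\ell$ points of $\ZZ$.}
\end{equation}
Indeed, the sum of $e^{-|z/\sigma|^q}$ over a residue class in $\Z$ is at most $1+2\Gamma(1+\frac1q)\sigma/p'\le3$, so the number in question is at most $e^{2\ell}3^\ell$.

We first show that linear relations among points of $\ZZ$ are rare.

\begin{lem}\label{lem:growth}
Let $\xi,\xi'\in\F_p$ be nonzero, let $\zeta\in\F_p^\ell$, and let $z\in S_E$ and $z'\in S_{E'}$ be independent and uniform. If $\theta$ is small enough, then the probability that $\xi z+\xi'z'+\zeta$ is congruent modulo $p$ to a point of $\ZZ$ is at most $\Omega^6e^{-c_1\ell}$.
\end{lem}

\begin{proof}
Let $J$ be the number of solutions of $z_1+z_2=z_3+z_4$ in $\ZZ$. It is the same over $\Z$ and modulo $p$. By \eqref{eq:flat},
\[
J\le(V\Omega)^3\Pr(z_1+z_2-z_3\in\ZZ),
\]
where $z_1,z_2,z_3$ are independent with law $\mu$. As $n\to\infty$, a coordinate of $z_i/\sigma$ converges in law to a variable $\chi_i$ with density proportional to $e^{-|\chi|^q}$. By Jensen's inequality, $\EE|\chi_1+\chi_2-\chi_3|^q>\EE|\chi_1|^q=1/q$. The inequality is strict because $\chi_2-\chi_3$ has full support. So there are $\eta,T>0$, depending only on $q$, such that for large $n$ each coordinate $y$ of $z_1+z_2-z_3$ satisfies $\EE\min(|y|^q/\beta,T)\ge1/q+2\eta$. If $\theta\le\eta$, then $W/2\le\eta\ell$, and Hoeffding's inequality gives $J\le(V\Omega)^3e^{-2c_1\ell}$ with $c_1=\eta^2/T^2$.

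Let $\nu(y)$ be the number of ways to write $y\in\F_p^\ell$ as a difference of two points of $\ZZ$. The number of solutions of $\xi z_1+\xi'z_2\equiv\xi z_3+\xi'z_4$ in $\ZZ$ is
\[
\sum_y\nu(y/\xi)\,\nu(-y/\xi')\le\sum_y\nu(y)^2=J.
\]
By the Cauchy--Schwarz inequality, at most $(|\ZZ|J)^{1/2}\le(V\Omega)^2e^{-c_1\ell}$ pairs $(z,z')\in\ZZ^2$ have the property in the statement. We divide by $|S_E||S_{E'}|\ge V^2\Omega^{-4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:leaf}]
Let $d'$ be the least integer with $(p')^{d'}\ge100^\ell$. Choose $d$ so that $I=(p')^{\ell-d'}p^d$ satisfies \eqref{eq:index}. By \eqref{eq:Z} we have $\sigma^\ell\le V\le(6\sigma)^\ell$, and hence
\[
50^\ell\le p^d\le600^\ell p'\Omega^4.
\]
In particular $(p')^{d'}$ and $p^d$ are polynomial in $n$. For small $\theta$ we have $Q\le p^d$, and we identify $G_0$ with a subspace of $\F_p^d$. For matrices $A\in\F_{p'}^{\ell\times d'}$ and $B\in\F_p^{d\times\ell}$, put
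\[
L_v^+=\{y\in\Z^\ell:\ (y\bmod p')\in A\F_{p'}^{d'},\ \ By\in G_0\}.
\]
Let $By$ be the label of $y$, and let $L_v$ be the set of points with label $0$. Suppose that $A$ is injective and $B$ is surjective. Then, by the Chinese remainder theorem, $L_v$ has covolume $I$ and $L_v^+/L_v\cong G_0$.

For $h\le k$, $g\in G_0^h$ and $E\in\Sigma^h$, let $F=F_{g,E}(A,B)$ be $I^{h-1}\prod_a|S_{E_a}|^{-1}$ times the number of choices of distinct points $z_a\in S_{E_a}$ $(1\le a\le h)$ and of vectors $w_a\in\F_{p'}^{d'}$ $(2\le a\le h)$ with
\begin{equation}\label{eq:system}
Aw_a\equiv z_a-z_1\pmod{p'},\qquad B(z_a-z_1)\equiv g_a-g_1\pmod p\qquad(2\le a\le h).
\end{equation}
For uniform $x$, the point $x+z_1$ lies in $L_v^+$ and has label $g_1$ with probability $1/I$. So if $A$ is injective and $B$ is surjective, the required Poisson property says exactly that $F_{g,E}=1\pm\delta_0$ for all $h,g,E$.

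\medskip\noindent\emph{Step 1: random matrices.}
We claim that for independent uniform $A$ and $B$,
\begin{equation}\label{eq:moments}
\EE F^i=1\pm\Omega^{O(1)}e^{-c_2\ell}\qquad(i=1,2).
\end{equation}
Expand $F^i$ as a sum over $i$ tuples. First choose the initial point $z_1$ of each tuple, with weight $1/|S_{E_1}|$. Then choose the remaining pairs $(w,z)$ one at a time, in fewer than $2k$ steps. At a given step $z$ ranges over some $S=S_{E_a}$, and we let $\Delta\in\F_p^\ell$ be the difference between $z$ and the initial point of its tuple. The weight of $(w,z)$ is $I/|S|\le\Omega^6$ times the probability of its two equations \eqref{eq:system}, given the earlier equations. Then $\EE F^i$ is the sum, over all sequences of choices, of the product of the weights.

Call $w$ \emph{new} if it is outside the span of the earlier $w$'s, and \emph{old} otherwise. Use the same terms for $\Delta$. For a new $w$ the first equation has conditional probability $(p')^{-\ell}$, and for a new $\Delta$ the second has conditional probability $p^{-d}$. There are at most $(p')^{2k}$ old $w$'s, and at most $p^{2k}$ points $z\in S$ with $\Delta$ old. We distinguish four types of choices.
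\begin{enumerate}
\item Both are new. Then $z$ differs from the earlier points of its tuple, and the weight is $(p')^{-d'}/|S|$, which is that of the uniform distribution. The total weight of these choices is at most $1$, and at least $1-\Omega^{O(1)}2^{-\ell}$.
\item Only $w$ is new. The total weight is at most $(p')^{d'}p^{2k}\Omega^6(p')^{-\ell}\le\Omega^{O(1)}2^{-\ell}$.
\item Only $\Delta$ is new. Then the earlier equations determine $Aw$, and hence determine $z$ modulo $p'$. By \eqref{eq:class}, the total weight is at most $(p')^{2k}23^\ell\Omega^6p^{-d}\le\Omega^{O(1)}2^{-\ell}$.
\item Both are old. The total weight is at most $(pp')^{2k}\Omega^6=\Omega^{O(1)}$.
\end{enumerate}
Sequences in which all choices have type (1) contribute $1\pm\Omega^{O(1)}2^{-\ell}$. We classify the other sequences by their first choice that is not of type (1). The steps after it contribute a factor at most $\Omega^{O(1)}$. So the sequences in which this choice has type (2) or (3) contribute at most $\Omega^{O(1)}2^{-\ell}$.

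Suppose that it has type (4). Then $z$ is congruent modulo $p$ to one of at most $p^{2k}$ linear combinations of the points chosen earlier. In such a combination, the coefficients of the points in the tuple of $z$ add up to $1$. At least two coefficients are nonzero, since otherwise $z$ would equal an earlier point of its own tuple. The weights of the earlier points are dominated by the product of the uniform distributions. By Lemma \ref{lem:growth}, applied after conditioning on all but two of the points, the total weight of the initial sequences for which such a $z$ exists is at most $p^{2k}\Omega^6e^{-c_1\ell}$. So these sequences contribute at most $\Omega^{O(1)}e^{-c_1\ell}$. This proves \eqref{eq:moments}.

Now put
\[
\Phi(A,B)=\delta_0^{-2}\sum_{h,g,E}(F_{g,E}-1)^2+|\ker A\setminus\{0\}|+|\ker B^{\mathsf T}\setminus\{0\}|.
\]
The sum has $\Omega^{O(1)}$ terms. By \eqref{eq:moments},
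\[
\EE\Phi\le\Omega^{O(1)}e^{-c_2\ell}+(p')^{d'-\ell}+p^{d-\ell},
\]
which is less than $1$ if $\theta$ is small enough. Any pair with $\Phi(A,B)<1$ has $A$ injective, $B$ surjective, and all $F_{g,E}=1\pm\delta_0$.

\medskip\noindent\emph{Step 2: finding the matrices.}
For $m=1,\dots,\ell$ in turn, fix the $m$-th row of $A$ and the $m$-th column of $B$ so that the conditional expectation of $\Phi$ does not increase. There are $(p')^{d'}p^d$ candidates each time, which is polynomial in $n$. It remains to compute the conditional expectations in polynomial time.

For the two kernel terms, sum over the polynomially many nonzero vectors the probability of lying in the kernel. This probability is a product over $m$. For $F$ and $F^2$, sum over the polynomially many choices of the vectors $w_a$, and for each choice use dynamic programming over the $\ell$ coordinates. At the $m$-th stage we choose the $m$-th coordinates of the at most $2k$ points $z_a$. We average over the $m$-th row of $A$ and the $m$-th column of $B$ if they are not yet fixed, and we check the $m$-th coordinate of the congruences modulo $p'$. The state consists of the partial costs of the points, the partial sums of the vectors $B(z_a-z_1)\in\F_p^d$, and the record of which pairs of points have already differed. The numbers of states and of transitions are polynomial in $n$, and the computation can be done exactly with rational numbers.
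\end{proof}

\subsection{Covering codes}
The argument for Theorem \ref{thm:codes} is the same as that for Theorem \ref{thm:main}, and we list the changes.

\begin{proof}[Proof of Theorem \ref{thm:codes}]
Replace $\Z$ by $\F_2$, lattices by linear codes, and covolume by index. Let $c$ be the Hamming weight, and put
\[
\beta=\Big(\log\frac{1-\rho}\rho\Big)^{-1},\qquad Z=\frac1{1-\rho},\qquad\omega=2.
\]
Then $\mu$ is the product of Bernoulli measures of parameter $\rho$. In the definitions of the windows, of $V_\ell$ and of the set $\ZZ$ in \S\ref{sec:leaves}, replace $\ell/q$ by $\rho\ell/\beta$. Then $V_\ell$ is within a factor $2$ of $2^{h_2(\rho)\ell}$, and \eqref{eq:flat} holds. By Hoeffding's inequality, \eqref{eq:tail} holds with $16$ replaced by a constant depending on $\rho$. This affects only the choice of $b_0$. Take $p=2$, and omit $p'$ and $A$ throughout.

In the proof of Proposition \ref{prop:leaf} we now have $I=2^d$. For small $\theta$ we have $Q\le2^d$, and both $2^{d-\ell}$ and $1/|S_E|$ are exponentially small in $\ell$, with an exponent depending only on $\rho$. Only the types (1) and (4) occur, according to whether $\Delta$ is new or old. Lemma \ref{lem:growth} holds with the same proof, because a sum of three independent Bernoulli variables in $\F_2$ has parameter $3\rho(1-\rho)^2+\rho^3>\rho$. So \eqref{eq:moments} and Proposition \ref{prop:leaf} remain valid. The rest of \S\ref{sec:constr}, Theorem \ref{thm:tech}, \eqref{eq:uniform} and \eqref{eq:seeds} are unchanged.

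Take $t$ and $u$ as in the proof of Theorem \ref{thm:main}, and for each root let $E_v=\lfloor\rho\ell_v\rfloor$. By Stirling's formula, the words of weight $E_v$ have measure at least $2/n$. By \eqref{eq:typical}, those in $T_v$ have measure at least $1/n$. Hence $E_v\in\Sigma_v$ and $m_v(E_v)\ge n^{-2}2^{h_2(\rho)\ell_v}$. Choose the subgroups $U_v$ as before. The same second moment argument shows that every $x\in\F_2^n$ is within distance $\sum_vE_v\le\rho n$ of $L$. The index of $L_0$ in $\F_2^n$ is
\[
\prod_v\frac{m_v(E_v)}{\Lambda_v}\ge2^{h_2(\rho)n}n^{-9u}.
\]
Together with \eqref{eq:seeds}, this gives $\dim L\le(1-h_2(\rho))n+n^{1/3+\eps}$ for large $n$.
\end{proof}

\end{document}
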